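\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sat}{Sat}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\title{Random triangular Burnside groups up to density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is an absolute constant $n_0$ such that, for every odd $n\geq n_0$, the $n$-periodic quotient of a random triangular group is infinite at every density $d<1/2$. The bound $1/2$ is sharp, and the same $n_0$ serves for relators of any fixed length. Gruber and Mackay had treated $d<0.38307\ldots$, with an exponent depending on $d$. We also prove that random triangular groups are uniformly acylindrically hyperbolic at all densities below $1/2$, which answers their question for exponents of either parity.
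\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The first theorem about random groups in the density model is Gromov's phase transition: below density $\frac12$ they are infinite and hyperbolic, and above it they collapse \cite{Gromov,Oll-survey}. One may ask whether the transition moves when a law is imposed. For a group $G$, write $G^n$ for the subgroup generated by all $n$-th powers. The free Burnside groups $F_m/F_m^n$ of rank $m\geq2$ and large odd exponent are infinite by the theorem of Novikov and Adian \cite{Adian,Ols-book}, so the question makes sense for the law $x^n=1$. We study it in the following model, introduced for $\ell=3$ by Gruber and Mackay \cite{GM}.

\begin{definition}
Fix $\ell\geq3$ and $d\in(0,1)$. A \emph{random $\ell$-gonal group at density $d$} is $G=\langle S\mid R\rangle$, where $|S|=m$ and $R$ is a tuple of $\lfloor(2m-1)^{\ell d}\rfloor$ independent, uniformly distributed cyclically reduced words of length $\ell$. The quotient $G/G^n$ is a \emph{random $\ell$-gonal $n$-periodic group}. When $\ell=3$ we say \emph{triangular}. An event holds \emph{a.a.s.} if its probability tends to $1$ as $m\to\infty$.
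\end{definition}

Gruber and Mackay proved that if $d\leq d_0<(11-\sqrt{41})/12\approx0.38307$ and $n$ is large in terms of $d_0$, then a random triangular $n$-periodic group is a.a.s.\ infinite \cite[Theorem 1.2]{GM}. They asked whether $d_0$ can be any number below $\frac12$ \cite[Question 1.6]{GM}. We know of no later improvement of their range. In related work, Kharlampovich and Miasnikov \cite{KM} study quotients of a free Burnside group of fixed rank by long random relators, and Tsai \cite{Tsai} bounds the number of parallel geodesics in Gromov's model at densities below $\frac16$.

Our main theorem reaches density $\frac12$ with an exponent that does not depend on the density.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. If $n$ has an odd divisor which is at least $n_0$, then for every $\ell\geq3$ and every $d<\frac12$, a random $\ell$-gonal $n$-periodic group at density $d$ is a.a.s.\ infinite.
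\end{theorem}

For $d>\frac12$ the group $G$ itself a.a.s.\ has order at most two \cite{Zuk,ARD}. So for each fixed large odd $n$, the transition in the Burnside variety takes place exactly at $\frac12$. For $\ell=3$ and $\frac13<d<\frac12$, the infinite groups obtained a.a.s.\ have property (T), and property $FL^p$ for any given $p\in(1,\infty)$, since $G$ does \cite{Zuk,KK,DM}.

A short part of our argument gives a result for all large exponents. If $G$ acts on a metric space, let $G_{x,y,r}$ be the set of elements moving each of $x$ and $y$ by at most $r$.

\begin{theorem}\label{thm:acyl}
Let $d_0<\frac12$ and $r\geq1$. There are $\delta=\delta(d_0)$ and $L=L(d_0,r)$ such that at each density $d\leq d_0$, a.a.s.\ the Cayley graph of a random triangular group $G$ is $\delta$-hyperbolic, and $|G_{x,y,r}|\leq L$ for all vertices $x,y$ at distance at least $L$.
\end{theorem}

These groups are a.a.s.\ torsion-free and non-elementary \cite[V.d]{Oll-survey}. For such a group, \cite[Theorem 1.4]{GM}, which rests on \cite{CG,Coulon-even}, states that $G/G^n$ is infinite for all $n$ above a bound depending only on $\delta$ and on the acylindricity constants at scale $800\delta$. This answers the question of Gruber and Mackay as it was posed.

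\begin{corollary}\label{cor:all}
For each $d_0<\frac12$ there is $n_1$ such that, for all $n\geq n_1$, odd or even, and all $d\leq d_0$, a random triangular $n$-periodic group at density $d$ is a.a.s.\ infinite.
\end{corollary}

Randomness enters the proof of Theorem~\ref{thm:main} only through one counting property. Call a presentation \emph{$(\alpha,M)$-sparse} if, for every set of $s\leq M$ generators, at most $s/\alpha$ of the relators are words in those generators and their inverses.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $n_0$ such that for all $\ell\geq3$ and $\alpha>\ell/2$ there is $M$ with the following property. If $G$ has a finite $(\alpha,M)$-sparse presentation with at least three generators and all relators of length $\ell$, then $G/G^n$ is infinite for every odd $n\geq n_0$.
\end{theorem}

To state the main outside input we fix some conventions. A generating set $\Sigma$ of a group is taken to be symmetric and to contain $1$, so that $\Sigma^r$ is the ball of radius $r$. We write $X_\Sigma$ for the Cayley graph, $d_\Sigma$ and $|\cdot|_\Sigma$ for the word metric and length, and $\|g\|_\Sigma=\lim|g^i|_\Sigma/i$. Points of graphs are vertices. A graph is $\delta$-hyperbolic, for an integer $\delta\geq1$, if its geodesic triangles are $\delta$-slim. The following is the case of Cayley graphs in a result of Coulon and Gruber, which builds on \cite{DG,Coulon-partial}. The factor $1000$ absorbs the difference between their conventions and ours.

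\begin{theorem}[{\cite[Proposition 4.1]{CG}}]\label{thm:CG}
Given $\delta,L,N,r$, the following holds for all sufficiently large odd $n$. Let $Q$ be a group which is not virtually cyclic, with a finite generating set $\Sigma$ such that $X_\Sigma$ is $\delta$-hyperbolic. Suppose that $|Q_{x,y,1000\delta}|\leq N$ whenever $d_\Sigma(x,y)\geq L$, and that $g^n=1$ for every $g\in Q$ of finite order. Then $Q/Q^n$ is infinite, and $Q\to Q/Q^n$ is injective on $\Sigma^r$.
\end{theorem}

Our bounds for the constants in Theorem~\ref{thm:acyl} diverge as $d_0\to\frac12$, so for Theorem~\ref{thm:sparse} we apply Theorem~\ref{thm:CG} to a group other than $G$. In Section~\ref{sec:sparse} we show that a piece of a sparse presentation with $s\leq M$ generators defines a free group, which has a basis in which every generator has length $o(s)$. The $n$-periodic quotient of the piece is thus a free Burnside group with a distorted generating set. In Sections~\ref{sec:tame}--\ref{sec:change} we remove the effect of the distortion by repeatedly rescaling and coning off cyclic subgroups. As the distortion is sublinear, all geometric constants become absolute at a scale much smaller than $s$. This leaves room to glue the pieces, in Section~\ref{sec:global}, into a hyperbolic group $H$ with absolute constants such that $G/G^n$ maps onto $H/H^n$.

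Several ingredients come from elsewhere. Freeness of random triangular groups at low density is proved by eliminating generators in \cite{ALS}, and Babson--Hoffman--Kahle \cite{BHK} combine sparseness of small subcomplexes with a local-to-global principle. Our closure operation is modelled on those of Shelah--Spencer \cite{SS} and Hrushovski \cite{Hru}. The scheme of rescaling, coning off and killing $n$-th powers is due to Delzant--Gromov \cite{DG}; see also Coulon \cite{Coulon-geom}. Lifting polygons by bending follows Dahmani--Hagen--Sisto \cite{DHS} and Clay--Mangahas \cite{CM}. What we add is the sublinear bound, the induction that changes the generating set while it rescales, and the gluing.

Our proof of Theorem~\ref{thm:main} needs the absence of involutions. For exponents with no large odd divisor we obtain only Corollary~\ref{cor:all}, which leaves the following open.

\begin{question}
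Is there a power $n$ of $2$ such that random triangular $n$-periodic groups are a.a.s.\ infinite at every density $d<\frac12$?
\end{question}

We use the basic geometry of hyperbolic spaces freely, in particular stability of quasigeodesics and of local geodesics, and projections to quasiconvex sets; see \cite[III.H and III.$\Gamma$]{BH} and \cite{CDP}. One consequence of slim quadrilaterals will recur: in a $\delta$-hyperbolic graph,
\begin{equation}\label{eq:convex}
G_{x,y,r}\subseteq G_{x,z,r+4\delta}\qquad\text{for every $z$ on a geodesic $[x,y]$.}
\end{equation}

\section{Sparse presentations}\label{sec:sparse}

The following lemma reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:sparse}, since $G/G^n$ maps onto $G/G^{n'}$ when $n'$ divides $n$.

\begin{lemma}\label{lem:random}
Let $d\leq d_0<\frac12$ and $\alpha=\ell(1-d_0)$. For each $M$, a random $\ell$-gonal presentation at density $d$ is a.a.s.\ $(\alpha,M)$-sparse.
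\end{lemma}

\begin{proof}
Fix $s\leq M$ and let $j$ be the least integer greater than $s/\alpha$. The expected number of ways to choose $s$ generators and $j$ relators written in them is $O(m^s\, m^{\ell dj}\, m^{-\ell j})=O(m^{s-\alpha j})$, which tends to $0$.
\end{proof}

Now fix $\alpha>\ell/2$ and a finite $(\alpha,M)$-sparse presentation $\langle S\mid R\rangle$ with relators of length $\ell$. Put $\kappa=\alpha/(\alpha-\ell/2)$. We call the elements of $S$ \emph{letters}, and count occurrences of $s^{-1}$ as occurrences of $s$. A \emph{subpresentation} $A$ consists of a set $S_A\subseteq S$ and a subtuple $R_A$ of $R$ written in the letters of $S_A$. We put $G_A=\langle S_A\mid R_A\rangle$ and $|A|=|S_A|$, and call $A$ \emph{small} if $|A|\leq M$.

\begin{lemma}\label{lem:closure}
To each $T\subseteq S$ with $|T|\leq M/(2\kappa)$ one can assign a subpresentation $[T]$, containing $T$ and all relators written in $T$, such that:
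\begin{enumerate}
\item $|[T]|\leq\kappa|T|$;
\item if $T\subseteq S_{[T']}$ then $[T]\subseteq[T']$;
\item if $A\supseteq[T]$ is small, then $G_A$ is the free product of $G_{[T]}$ and a free group.
\end{enumerate}
For every small $A$ the group $G_A$ is free, and its rank is at least $2$ if $|A|\geq3$.
\end{lemma}

\begin{proof}
Call a small subpresentation $A$ a \emph{$T$-core} if $T\subseteq S_A$ and each letter of $S_A\setminus T$ occurs at least twice in $R_A$. In that case
\[
2(|A|-|T|)\leq\ell|R_A|\leq\ell|A|/\alpha,
\]
so $|A|\leq\kappa|T|\leq M/2$. The union of two $T$-cores is therefore small, and is again a $T$-core. Let $[T]$ be the largest $T$-core. This gives (1), and (2) holds because $[T]\cup[T']$ is a $T'$-core.

For (3), repeatedly delete from $A$ a letter outside $T$ that occurs at most once, together with the relator containing it if there is one. Each deletion is a Tietze transformation or removes a free factor $\Z$. Nothing in $[T]$ is ever deleted and the process ends at a $T$-core, so it ends at $[T]$. Taking $T=\emptyset$ shows that $G_A$ is free of rank $|A|-|R_A|\geq(1-1/\alpha)|A|$. Since $\alpha>3/2$, this exceeds $1$ when $|A|\geq3$.
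\end{proof}

Eliminating letters in an arbitrary order may produce exponentially long words. The key result of this section is that a good order does much better.

\begin{proposition}\label{prop:basis}
There are $C,\theta>0$, depending only on $\ell$ and $\alpha$, with the following property. For every small $A$, some subset $S_0\subseteq S_A$ is a free basis of $G_A$, and each $s\in S_A$ is represented by a word $W_s$ in $S_0^{\pm1}$ such that
\begin{enumerate}
\item $W_s$ has length at most $C|A|^{1-\theta}$, and
\item each subword of $W_s$ is equal in $G_A$ to a word in $S_A^{\pm1}$ of length at most $C\log(2|A|)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:acyl}]
By Ollivier's isoperimetric inequality \cite{Oll-sc}, in the form \cite[Theorem 2.1]{GM}, there are $a$ and $\delta$ depending only on $d_0$ such that a.a.s.\ the Cayley graph is $\delta$-hyperbolic and every trivial word of length $j$ bounds a diagram with at most $aj$ faces. We will choose $L$, and then $M$, in terms of $d_0$ and $r$. By Lemma~\ref{lem:random} we may assume that the presentation is $(3(1-d_0),M)$-sparse.

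Suppose that the conclusion fails, and put $r'=r+4\delta$. By \eqref{eq:convex} there are $y\in G$ of length $L$ and distinct $g_0,\dots,g_L\in G_{1,y,r'}$. Choose geodesic words for $y$, for each $g_i$ and for each $g_i'=y^{-1}g_iy$. The set $T$ of letters in these words has at most $L+2r'(L+1)$ elements. Diagrams for the relations $g_iy=yg_i'$ involve a number of letters bounded in terms of $a,L,r'$. So if $M$ is large enough, Lemma~\ref{lem:closure}(3) shows that these relations hold in the free group $G_{[T]}$.

Consider the Cayley tree of $G_{[T]}$ for the basis of Proposition~\ref{prop:basis}. As the basis is a subset of $S$, the segment $[1,y]$ in the tree has length at least $L$. Each $g_i$ moves its ends by at most $\rho=r'C|[T]|^{1-\theta}$, and $\rho<L/4$ once $L$ is large. Hence each $g_i$ sends a middle vertex $v$ of $[1,y]$ to a vertex of $[1,y]$ within $\rho$ of $v$. The action is free, so $L+1\leq2\rho+1$, a contradiction.
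\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
Since $2\alpha>\ell$, we can fix $\mu>1$ such that $\eta=(1+\mu)\alpha-\ell\mu$ is positive.

\step{A greedy elimination.}
Any $j\geq1$ relators of $A$ involve at least $\alpha j>\ell j/2$ letters, so some letter occurs exactly once in them. Give each letter the initial weight $1$, and repeat the following while relators remain. Call a letter \emph{eligible} if it occurs exactly once in the remaining relators. Choose an eligible letter $s$ of least weight, let $f$ be the relator containing it, and let $\omega(f)$ be the weight of $s$. Delete $s$ and $f$. For each of the other $\ell-1$ occurrences of letters in $f$, add $\mu\omega(f)$ to the weight of the letter concerned. The letters that are never deleted form a free basis $S_0$.

The numbers $\omega(f)$ do not decrease as the process runs. Indeed, a letter that is eligible just after $f$ is deleted either was eligible before or occurs in $f$, and in both cases its weight is at least $\omega(f)$.

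\step{The total weight is linear.}
Let $\Lambda=\sum_f\omega(f)$. For a letter $t$ occurring in $R_A$, let $f_t$ be the last relator containing $t$ to be deleted, and let $\sigma(t)$ be the sum of $\omega(f)$ over all occurrences of $t$ in relators $f$. Then
\begin{equation}\label{eq:greedy}
\omega(f_t)\leq1+\mu\bigl(\sigma(t)-\omega(f_t)\bigr).
\end{equation}
If $t$ occurs once in $f_t$, this holds because $t$ was eligible when $f_t$ was deleted, and the right side was its weight. Otherwise it holds because $\sigma(t)\geq2\omega(f_t)$.

For $z>0$, every letter $t$ of a relator with $\omega(f)\geq z$ satisfies $\omega(f_t)\geq z$. So sparseness gives
\[
\#\{t:\omega(f_t)\geq z\}\geq\alpha\,\#\{f:\omega(f)\geq z\}.
\]
Integrating over $z$ yields $\sum_t\omega(f_t)\geq\alpha\Lambda$. Also $\sum_t\sigma(t)=\ell\Lambda$. Summing \eqref{eq:greedy}, we obtain $(1+\mu)\alpha\Lambda\leq|A|+\mu\ell\Lambda$, that is, $\Lambda\leq|A|/\eta$. The final weights of all letters, deleted or not, therefore add up to
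\[
|A|+(\ell-1)\mu\Lambda\leq C'|A|,\qquad C'=1+\ell\mu/\eta.
\]

\step{Expanding the letters.}
If $s$ is deleted with $f$, then $f$ expresses $s$ as a word of length $\ell-1$ in letters that are deleted later or never. Repeated substitution gives a rooted tree $\mathcal T_s$ whose nodes are labelled by letters and their inverses, and whose leaves spell a word $W_s$ in $S_0^{\pm1}$. For $s\in S_0$ the tree is a single node. By induction on the order of deletion, the final weight of $t$ is the sum of $\mu^{\operatorname{depth}(v)}$ over all nodes $v$ labelled $t^{\pm1}$ in all the trees. Consequently $\mathcal T_s$ has at most
\[
\min\{\ell^k,\ C'|A|\mu^{-k}\}
\]
nodes at depth $k$. Use the first bound for $k\leq\frac12\log_\ell|A|$ and the second for larger $k$. Summing over $k$ gives (1) with $\theta=\frac12\min\{1,\log_\ell\mu\}$. The second bound also shows that $\mathcal T_s$ has depth at most $D=\log_\mu(C'|A|)$. A prefix of $W_s$ is spelled by at most $\ell D+1$ full subtrees, each of which represents a letter or its inverse. A subword is a quotient of two prefixes, so (2) follows.
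\end{proof}

\section{Tame generating sets}\label{sec:tame}

From now on $n\geq3$ is odd, and $\delta,K,L,c,r,\lambda$ denote positive integers. A group $Q$ is \emph{admissible} if each $g\neq1$ lies in a malnormal cyclic subgroup $E(g)$ which is infinite or of order $n$. Then $E(g)$ is the centraliser of $g$, and two of these subgroups are equal or meet trivially. We write $Q^\Sigma_{x,y,r}$ for the set $Q_{x,y,r}$ of the action on $X_\Sigma$.

\begin{definition}\label{def:tame}
Let $\Sigma$ be a finite generating set of $Q$, and let $0<\iota\leq1$. The pair $(Q,\Sigma)$ is \emph{$(L,\iota)$-tame} if, for some $\delta\leq L$:
\begin{itemize}
\item[(T0)] $Q$ is admissible, and each finite $E(g)$ is conjugate to a subset of $\Sigma$;
\item[(T1)] $X_\Sigma$ is $\delta$-hyperbolic;
\item[(T2)] if $d_\Sigma(x,y)\geq L$, then the elements of $Q^\Sigma_{x,y,100\delta}$ commute;
\item[(T3)] if $1\neq g\in Q^\Sigma_{x,y,100\delta}$, then $d_\Sigma(x,\langle g\rangle y)\leq L$;
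\item[(T4)] $\|g\|_\Sigma\geq\iota$ for each $g$ of infinite order.
\end{itemize}
\end{definition}

Tameness persists if $L$ is increased or $\iota$ is decreased. A finitely generated free group with the generating set given by a basis is $(1000,1)$-tame, with $\delta=1$. Indeed, a point moved at most $100$ by $g\neq1$ is within $50$ of the axis of $g$, and elements $g,h$ whose axes share a segment longer than $\|g\|+\|h\|$ commute.

The next lemma transfers (T1)--(T3) to a coarser metric. Its constant does not depend on $L$, $\iota$ or $n$.

\begin{lemma}\label{lem:cone}
For each $K$ there is $c=c(K)$ with the following property. Let $(Q,\Sigma)$ be $(L,\iota)$-tame. Let $\Theta\supseteq\Sigma$ be a generating set, possibly infinite, such that $\Sigma^L\subseteq\Theta^K$ and each $\Sigma$-geodesic from $1$ to an element of $\Theta$ has $\Theta$-diameter at most $K$. Then $X_\Theta$ is $c$-hyperbolic, and $\Sigma$-geodesics and $\Theta$-geodesics with the same ends are at Hausdorff distance at most $c$ in $X_\Theta$. Moreover, for all $r$:
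\begin{itemize}
\item[(a)] if $d_\Theta(x,y)\geq cr$, then the elements of $Q^\Theta_{x,y,r}$ commute;
\item[(b)] if $1\neq g\in Q^\Theta_{x,y,r}$, then $d_\Theta(x,\langle g\rangle y)\leq cr$.
\end{itemize}
\end{lemma}

\begin{proof}
Viewed as paths in $X_\Theta$, the $\Sigma$-geodesics form slim triangles and have bounded diameter when their ends are adjacent, with bounds depending only on $K$. These are the hypotheses of the criterion \cite[Proposition 3.1]{Bowditch} (see also \cite{KR}), whose conclusions are the first two assertions, with an integer constant $c_1=c_1(K)$.

Put $P=Q^\Theta_{x,y,r}$ and $\rho=6r+2c_1+2K+1$, and let $\gamma$ be a $\Sigma$-geodesic from $x$ to $y$. The \emph{depth} of a point is its $\Theta$-distance from $\{x,y\}$. Define
\[
b(z)=d_\Sigma(x,z),\qquad t(g)=b(gy)-b(y).
\]
Let $g\in P^6$, and let $v\in\gamma$ have depth at least $\rho$. The $\Sigma$-geodesics $[x,g^{\pm1}x]$ and $[y,gy]$ have $\Theta$-diameter at most $6r+2c_1$, and $\Sigma^{2\delta}\subseteq\Theta^{2K}$. So slimness in $X_\Sigma$ puts $gv$ within $2\delta$ of $\gamma$, and $v$ within $\delta$ of $[g^{-1}x,y]$. The latter gives $|b(gv)-b(v)-t(g)|\leq2\delta$. Hence $|b(gz)-b(z)-t(g)|\leq6\delta$ whenever $d_\Sigma(z,v)\leq2\delta$.

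If $v\in\gamma$ has depth at least $2\rho$, then each point of $P^6v$ is within $\Sigma$-distance $2\delta$ of a point of $\gamma$ of depth at least $\rho$, so we may iterate the last estimate. For $g=g_1\cdots g_j$ with $j\leq6$ and $g_i\in P$, we get
\begin{equation}\label{eq:shift}
\Bigl|b(gv)-b(v)-\sum_i t(g_i)\Bigr|\leq6j\delta,\qquad d_\Sigma(v,gv)\leq\Bigl|\sum_i t(g_i)\Bigr|+(6j+4)\delta.
\end{equation}

Suppose that $d_\Theta(x,y)\geq6\rho$. Choose $v,v'\in\gamma$ with $d_\Theta(x,v)=d_\Theta(v',y)=2\rho$. Both have depth $2\rho$, and $d_\Sigma(v,v')>L$ because $d_\Theta(v,v')>K$. Applying \eqref{eq:shift} to $gg^{-1}$ gives $|t(g)+t(g^{-1})|\leq12\delta$ for $g\in P$.

For (a), let $g,h\in P$ and $u=[g,h]$. By \eqref{eq:shift}, the elements $u$, $gug^{-1}$ and $huh^{-1}$ move $v$ and $v'$ by at most $76\delta$, so they commute by (T2). If $u\neq1$, malnormality gives $g,h\in E(u)$, which is absurd.

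For (b), first replace $y$ by a point of $\langle g\rangle y$ nearest to $x$ in $X_\Sigma$. If now $d_\Theta(x,y)<6\rho$, we are done. Otherwise the above applies, and $t(g),t(g^{-1})\geq0$ forces $t(g)\leq12\delta$. Thus $g$ moves $v$ and $v'$ by at most $22\delta$. By (T3), $d_\Sigma(v,g^iv')\leq L$ for some $i$, and so $d_\Theta(x,g^iy)\leq4\rho+K$. The constant $c=6(2c_1+2K+7)$ suffices throughout.
\end{proof}

The lemma applies to $\Theta=\Sigma^\lambda$ whenever $L\leq K\lambda$. In particular (a) and (b) hold for $\Sigma$ itself, with $c=c(L)$.

\begin{corollary}\label{cor:tame}
Given $L,\iota,r$, there are $L^*$ and $N$, independent of $n$, such that every $(L,\iota)$-tame pair $(Q,\Sigma)$ satisfies $|Q^\Sigma_{x,y,r}|\leq N$ whenever $d_\Sigma(x,y)\geq L^*$. If $n$ is large in terms of $L,\iota,r$ and $Q$ is not virtually cyclic, then $\Sigma^r$ embeds in $Q/Q^n$.
\end{corollary}

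\begin{proof}
Take $L^*=2c(L)r+2$, and suppose $1\neq g\in Q^\Sigma_{x,y,r}$. By (a), this set lies in $E(g)$. If $E(g)$ were finite, it would have an orbit of diameter $1$ by (T0). By (b), both $x$ and $y$ would be within $c(L)r$ of that orbit, which is impossible. So $E(g)$ is infinite, and by (T4) it has at most $2r/\iota+1$ elements of stable length at most $r$. The last assertion now follows from Theorem~\ref{thm:CG}.
\end{proof}

\section{Killing powers}\label{sec:kill}

For a subset $U$ of a group in which centralisers of non-trivial elements are cyclic, the \emph{saturation} $\Sat(U)$ is the union of $\{1\}$ and the centralisers of the non-trivial elements of $U$. We need a small cancellation step that kills the $n$-th powers in an arbitrary family of short centralisers, and in which the new constant $L'$ does not depend on $\iota$.

\begin{proposition}\label{prop:kill}
There are constants $L'=L'(K)$ and $\beta=\beta(K,L,\lambda)\in(0,1]$ such that the following holds whenever $L\leq K\sqrt\lambda$ and $n$ is large in terms of $K,L,\lambda,\iota$. Let $(Q,\Sigma)$ be $(L,\iota)$-tame, let $\Sigma\subseteq U\subseteq\Sigma^\lambda$, and put $V=\Sat(U)$ and $\Theta=V^\lambda$. Let $\cN$ be the normal closure of $\{v^n:v\in V\}$, and use bars for images in $\bar Q=Q/\cN$. Then:
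\begin{enumerate}
\item if $1\neq u\in U$, then $\bar u\neq1$ and the image of $E(u)$ has order $n$;
\item each element of infinite order in $\bar Q$ is conjugate to the image of some $g\in Q$ with $\|\bar g\|_{\bar\Theta}\geq\beta\min\{1,\|g\|_\Sigma\}$;
\item $(\bar Q,\bar\Theta)$ is $(L',\beta\iota)$-tame.
\end{enumerate}
\end{proposition}

We use Ol'shanskii's Greendlinger lemma \cite{Ols93}, in the uniform version of Ol'shanskii--Osin--Sapir. Let $\cW$ be a finite set of words in $\Sigma$, closed under inversion and cyclic shifts. A prefix $P$ of $W\in\cW$ is an \emph{$\varepsilon$-piece} if there are a prefix $P'$ of some $W'\in\cW$ and $y,z\in\Sigma^\varepsilon$ such that $P'=yPz$ and $yWy^{-1}\neq W'$ in $Q$. Condition $C(\varepsilon,\mu,\rho)$ says that each $W\in\cW$ is geodesic, has length at least $\rho$, and has only $\varepsilon$-pieces shorter than $\mu|W|$.

\begin{theorem}[{\cite[Lemma 4.6]{OOS}}]\label{thm:OOS}
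There are $\varepsilon=\varepsilon(\delta)$ and, for $0<\mu\leq0.01$, $\rho=\rho(\delta,\mu)$ with the following property. Suppose that $X_\Sigma$ is $\delta$-hyperbolic, $\cW$ satisfies $C(\varepsilon,\mu,\rho)$, and $\nu\neq1$ lies in the normal closure of $\cW$. Then each geodesic $[x,\nu x]$ passes within $\varepsilon$ of both ends of a path whose label is a prefix of some $W\in\cW$ of length at least $(1-23\mu)|W|$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:kill}]
Distances and geodesics refer to $X_\Sigma$ unless we say otherwise. The constants $C_i$, and those implicit in $O(\cdot)$ and in the word ``uniform'', depend only on $K,L,\lambda,\iota$. We take $n$ large compared with all of them.

\step{The graph $X_\Theta$.}
Let $1\neq u\in U$ and $v\in E(u)$. Then $u$ moves $1$ and $v$ by at most $\lambda$, so by \eqref{eq:convex} it moves each point of $[1,v]$ by at most $5K\lambda$. Lemma~\ref{lem:cone}(b), applied to $\Sigma^\lambda$, puts each such point within $K_1\lambda$ of $\langle u\rangle$, where $K_1=5Kc(K)$. Thus $E(u)$ is $K_1\lambda$-quasiconvex.

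For $v_1,\dots,v_\lambda\in V$, a geodesic from $1$ to $v_1\cdots v_\lambda$ lies within $\delta\lceil\log_2\lambda\rceil\leq2K\lambda$ of the union of geodesics joining consecutive partial products. It is therefore contained in $\Theta^{1+K_1+2K}$. So Lemma~\ref{lem:cone} applies to $\Theta$, with a constant $c$ that depends only on $K$. We fix
\[
r=104c,\qquad L'=cr+1,\qquad k=\lambda L',\qquad\eta=\frac1{10(k+1)}.
\]

\step{Cosets and projections.}
By a \emph{coset} we mean a set $xE(u)$ with $1\neq u\in U$. Its stabiliser is $E(xux^{-1})$, and $xux^{-1}$ moves each of its points by at most $\lambda$. Lemma~\ref{lem:cone}(a) for $\Sigma$ therefore gives:
\begin{itemize}
\item[(P1)] If two cosets have different stabilisers, then the set of points within $j$ of both has diameter at most $c(L)(\lambda+2j)$.
\end{itemize}

Let $\cE$ be the set of infinite stabilisers of cosets. For each $E\in\cE$ choose a generator $w_E$ and a coset $Y_E=Ex_E$ with stabiliser $E$. Since $E$ is abelian and is its own normaliser, we can arrange that $w_{gEg^{-1}}=gw_Eg^{-1}$ and $Y_{gEg^{-1}}=gY_E$ for all $g\in Q$.

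The map $j\mapsto w_E^jx_E$ is a uniform quasigeodesic. To see this, let $w$ generate an infinite $E(u)$, with $u=w^q\in U$. By Lemma~\ref{lem:cone}(b), $|u^iw|=O(1)$ for some $i$. By (T4), $|qi+1|=O(1)$, so $|i|=O(1)$ and $|w|=O(1)$. In the other direction, $|w^j|\geq\iota|j|$.

Let $\pi_E(x)$ be the least $j$ for which $w_E^jx_E$ is a point of $Y_E$ nearest to $x$, and put $p_E(x,y)=\pi_E(y)-\pi_E(x)$. This is additive along paths, and
\[
p_E(x,w_E^jy)=p_E(x,y)+j,\qquad p_{gEg^{-1}}(gx,gy)=p_E(x,y).
\]
We recall the standard properties of projection to a uniform quasigeodesic. The function $\pi_E$ is $O(1)$-Lipschitz, and is monotone along geodesics up to an error $O(1)$. There is $C_0$ such that if $|p_E(x,y)|\geq C_0$, then $[x,y]$ passes within $O(1)$ of the projections $x',y'$ of $x,y$, and $d(x,y)=d(x,x')+d(x',y')+d(y',y)+O(1)$. These imply:
\begin{itemize}
\item[(P2)] If $|p_E(x,y)|\geq0.6n$, then $d(x,\tau y)<d(x,y)$ for one of $\tau=w_E^{\pm n}$.
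\end{itemize}
Indeed, the right choice of $\tau$ lowers $|p_E|$ by at least $0.2n$. It thus lowers $d(x',y')$ by at least $0.2\iota n-O(1)$, and it preserves the distance to $Y_E$.

\begin{lemma}\label{lem:green}
If $x\in Q$ and $1\neq\nu\in\cN$, then $|p_E(x,\nu x)|\geq(1-\eta)n$ for some $E\in\cE$.
\end{lemma}

\begin{proof}
For each of the finitely many conjugacy classes in $\cE$, take a shortest word representing a conjugate of $w_E^n$. Let $\cW$ consist of the cyclic shifts of these words and their inverses. Its normal closure is $\cN$, and each $W\in\cW$ is geodesic with $\iota n\leq|W|=O(n)$. A bi-infinite path labelled $\cdots WWW\cdots$ is a $|W|$-local geodesic, and is shifted through one period by some $w_E^{\pm n}$. It is therefore at Hausdorff distance $O(1)$ from $Y_E$.

An $\varepsilon$-piece $P$ gives two such paths, shifted by $yWy^{-1}$ and by $W'$, which run alongside each other in the same direction for length $|P|$. If $|P|$ exceeds a uniform constant, then (P1) shows that they have the same $E$, and the common direction shows that $yWy^{-1}=W'$. This is excluded, so pieces have length $O(1)$. Hence for any fixed $\mu$, Theorem~\ref{thm:OOS} applies once $n$ is large.

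Let $a,b$ be the ends of the path that it provides. For some $E$, the point $b$ is within $23\mu|W|$ of $w_E^{\pm n}a$, so $|p_E(a,b)|\geq n-O(\mu n)$. By monotonicity along $[x,\nu x]$, we have $|p_E(x,\nu x)|\geq n-O(\mu n)-O(1)$. Choose $\mu$ small and then $n$ large.
\end{proof}

\step{Bending paths.}
An edge $(x,xv)$ of $X_V$ \emph{belongs to} $E\in\cE$ if $xvx^{-1}\in E$. In that case $xvx^{-1}=w_E^j$ with $j=p_E(x,xv)$. We call $j$ the \emph{exponent} of the edge; it depends only on the label $v$. Call a path in $X_V$ or $X_{\bar V}$ \emph{taut} if its length exceeds the distance between its ends in that graph by at most $\lambda$. There are $C_1,C_2$ such that:
\begin{itemize}
\item[(P3)] If an edge $(x,y)$ of $X_V$ does not belong to $E$, then $|p_E(x,y)|\leq C_1$.
\item[(P4)] If no edge of a taut path in $X_V$ from $x$ to $y$ belongs to $E$, then $|p_E(x,y)|\leq C_2$.
\end{itemize}
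For (P3), the geodesic $[x,y]$ stays near a coset whose stabiliser is not $E$, so by (P1) it cannot pass near two distant points of $Y_E$. For (P4), note that subpaths of the path are taut, and so are uniform quasigeodesics in $X_\Theta$. If the ends of a subpath satisfy $|p_E|\geq C_0$, then the $\Sigma$-geodesic joining them passes near $Y_E$. By Lemma~\ref{lem:cone}, the subpath then comes within $V$-distance $C'=O(1)$ of $Y_E$. As $Y_E$ has $V$-diameter $1$, at most $2C'+1+\lambda$ edges separate the first and last points of the path that are this close to $Y_E$. Apply (P3) to these edges and the two adjacent ones. What remains of the path contributes at most $2C_0$.

Given a path in $X_{\bar V}$, fix for each edge a subgroup $E(u)\subseteq V$ whose image contains its label. A \emph{lift} is a path in $X_V$ which projects to the given path and has its labels in the chosen subgroups. Lifts of taut paths are taut, and lifts of geodesics are geodesics. If an edge of a lift belongs to $E$, we may \emph{bend} there, by applying $\tau=w_E^{\pm n}$ to all vertices after that edge. This changes its exponent by $\pm n$ and changes no other label, so the result is another lift.

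Call a pair $(x,y)$ \emph{reduced} if $|p_E(x,y)|\leq0.8n$ for all $E\in\cE$.

\begin{lemma}\label{lem:lift}
If $(x,y)$ is reduced, then every path from $\bar x$ to $\bar y$ made of at most three taut paths has a lift from $x$ to $y$. In particular $d_{\bar V}(\bar x,\bar y)=d_V(x,y)$.
\end{lemma}

\begin{proof}
Among lifts starting at $x$, choose one whose end $\nu y$, where $\nu\in\cN$, is nearest to $y$. If $\nu\neq1$, Lemma~\ref{lem:green} gives $E$ with $|p_E(y,\nu y)|\geq0.9n$. Then $|p_E(x,\nu y)|\geq0.1n>3C_2$, so some edge belongs to $E$. By (P2), bending there brings the end nearer to $y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:quad}
Each $\bar t\in\bar Q$ with $|\bar t|_{\bar V}\leq k$ has a preimage $t$, with $|t|_V=|\bar t|_{\bar V}$, such that the following holds. If $\bar a\bar t=\bar t\bar b$, then any $\bar V$-geodesics from $1$ to $\bar a$ and to $\bar b$ have lifts starting at $1$ whose ends $a,b$ satisfy $at=tb$.
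\end{lemma}

\begin{proof}
Lift a geodesic from $1$ to $\bar t$. Its exponents, together with $0$, occupy at most $k+1$ residues modulo $n$, so these residues leave a gap of length at least $n/(k+1)$. By bending, we may assume that all the exponents lie in an interval $I\ni0$ of length at most $n-n/(k+1)$. Let $t$ be the end of this lift.

No two of its edges belong to the same $E$. Otherwise, if the first has exponent $j$, we could delete it, apply $w_E^{-j}$ to the path between the two, and add $j$ to the exponent of the second, obtaining a shorter path to $t$. So by (P3), $p_E(1,t)$ is within $kC_1$ of $I$ for every $E$. By equivariance the same is true of $p_E(a,at)$ for all $a\in Q$, whence
\[
|p_E(t,1)+p_E(a,at)|\leq n-\frac n{k+1}+2kC_1.
\]

Choose the lifts ending at $a,b$ so that $atb^{-1}=\nu t$ is nearest to $t$. If $\nu\neq1$, there is $E$ with $|p_E(t,\nu t)|\geq(1-\eta)n$. By additivity along $t,1,a,at,atb^{-1}$,
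\[
|p_E(1,a)|+|p_E(at,atb^{-1})|\geq\frac n{k+1}-\eta n-2kC_1>2C_2.
\]
Hence the path from $1$ to $a$, or the path from $at$ to $atb^{-1}$, has an edge belonging to $E$. Bending there changes the lift $a$ or $b$ and replaces $\nu t$ by $\tau\nu t$. By (P2) this contradicts our choice.
\end{proof}

The pair $(1,u)$ is reduced for $u\in\Sigma^\lambda$. By (P3), so is $(1,v)$ if $v\in V$ has finite order, or has exponent at most $n/2$ in absolute value. Thus Lemma~\ref{lem:lift} proves (1).

\step{Conditions (T1)--(T3) for the quotient.}
The sides of a geodesic triangle in $X_{\bar\Theta}$ can be subdivided into taut paths in $X_{\bar V}$. By Lemma~\ref{lem:lift} with $x=y$, the triangle is the image of a geodesic triangle in $X_\Theta$. So $X_{\bar\Theta}$ is $c$-hyperbolic.

Suppose that $|\bar y|_{\bar\Theta}\geq L'$, and let $\bar t$ be the point at distance $L'$ from $1$ on a $\bar\Theta$-geodesic to $\bar y$. By \eqref{eq:convex} and Lemma~\ref{lem:quad}, each $\bar a\in\bar Q^{\bar\Theta}_{1,\bar y,100c}$ has a preimage in $Q^\Theta_{1,t,r}$, where $|t|_\Theta=L'$. These preimages commute by Lemma~\ref{lem:cone}(a), which proves (T2). If $\bar a\neq1$, then Lemma~\ref{lem:cone}(b) gives $i$ with $|\bar a^i\bar t|_{\bar\Theta}\leq cr<L'$, and so $|\bar a^i\bar y|_{\bar\Theta}<|\bar y|_{\bar\Theta}$. A shortest element of $\langle\bar a\rangle\bar y$ therefore has length less than $L'$, which proves (T3).

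\step{Stable lengths.}
Take a conjugacy class of $\bar Q$ that misses $\bar V$, and let $g$ be a $\Sigma$-shortest element of its preimage. Then $g$ stabilises no coset, and by (T0) it has infinite order. We claim that $(1,g^i)$ is reduced for all $i$.

By minimality, $\gamma=\bigcup_ig^i[1,g]$ is a $|g|$-local geodesic. So it is a uniform quasigeodesic: for large $|g|$ this is stability of local geodesics, and for bounded $|g|$ it follows from (T4). If $z\in\gamma$ and $z'$ lies on $\gamma$ between $z$ and $gz$, then $|p_E(z,z')|<0.6n$. Otherwise (P2) would give
\[
|z^{-1}\tau gz|\leq d(z,\tau z')+d(z',gz)<|g|.
\]
Now if $|p_E(1,g^i)|\geq C_0$, then $\gamma$ has a subpath within $O(1)$ of $Y_E$ across which $\pi_E$ changes by $p_E(1,g^i)+O(1)$. Apart from its first $|g|$ edges, this subpath is also within $O(1)$ of $gY_E$. Since $gEg^{-1}\neq E$, (P1) bounds its length by $|g|+O(1)$. Hence $|p_E(1,g^i)|\leq0.6n+O(1)$, proving the claim. By Lemma~\ref{lem:lift}, $\|\bar g\|_{\bar\Theta}=\|g\|_V/\lambda$.

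We now bound $\|g\|_V$ from below. In this paragraph no constant depends on $\iota$. Let $\gamma'$ be a bi-infinite geodesic in $X_\Sigma$ joining the fixed points of $g$ at infinity. Up to errors bounded in terms of $\delta$, the element $g$ preserves $\gamma'$ and moves its points by $\|g\|_\Sigma$. Suppose that two points of a coset $Y$ project to the ends of a long segment of $\gamma'$. By quasiconvexity the segment is within bounded distance of $Y$. After we remove a length of $\|g\|_\Sigma$ plus a constant from each end, it is also within bounded distance of $gY$. By (P1), the projection of any coset to $\gamma'$ thus has diameter at most $2\|g\|_\Sigma+C_3$, where $C_3=C_3(K,L,\lambda)$. The ends of each edge of $X_V$ lie in a common coset. Projecting a $V$-geodesic from $1$ to $g^i$ and letting $i\to\infty$, we find
\[
\|g\|_V\geq\frac{\|g\|_\Sigma}{2\|g\|_\Sigma+C_3}\geq\frac{\min\{1,\|g\|_\Sigma\}}{2+C_3}.
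\]
This proves (2) and (T4), with $\beta=1/(\lambda(2+C_3))$. It also shows that every element of finite order in $\bar Q$ is conjugate into $\bar V$.

\step{Conclusion.}
It remains to check (T0). Let $E=E(u)$ with $1\neq u\in U$, and suppose that $\bar a\bar t=\bar t\bar b$ with $\bar a,\bar b\in\bar E\setminus\{1\}$. By (T3), after multiplying $\bar t$ on the left by a power of $\bar a$ we have $|\bar t|_{\bar V}\leq k$. Lemma~\ref{lem:quad} gives $at=tb$ with $a,b\in E\setminus\{1\}$, so $t\in E$. Thus $\bar E$ is malnormal, of order $n$, and contained in $\bar\Theta$.

As $\bar\Theta$ is finite, $\bar Q$ is a hyperbolic group. Let $\bar g$ have infinite order, and let $Z$ be the stabiliser of its pair of fixed points at infinity, a virtually cyclic group. Non-trivial torsion elements have finite centralisers, so $Z$ has no non-trivial finite normal subgroup. Hence $Z$ is infinite cyclic or infinite dihedral, and the latter is excluded because $n$ is odd. An element conjugating a non-trivial element of $Z$ into $Z$ preserves the pair of fixed points, so $Z$ is malnormal.
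\end{proof}

\section{Changing generators}\label{sec:change}

Using the functions in Proposition~\ref{prop:kill}, we fix absolute constants
\begin{gather*}
L_1=L'(1),\qquad L_0=\max\{L'(L_1),1000\},\qquad\lambda=L_0^2,\\
\beta_1=\beta(1,L_0,\lambda),\qquad\beta_2=\beta(L_1,L_1,1),\qquad\iota_0=\beta_1\beta_2.
\end{gather*}
In this section $n$ is odd and larger than an absolute constant. Let $B$ be a free Burnside group of exponent $n$ and finite rank at least $2$. Then $B$ is infinite, and the centraliser of each non-trivial element is cyclic of order $n$; see \cite[Chapter VI]{Adian} or \cite[\S19]{Ols-book}. So $\Sat$ is defined on subsets of $B$. Call $\Sigma\subseteq B$ \emph{saturated} if $\Sat(\Sigma)=\Sigma$, and put
\[
\Phi(\Sigma)=\Sat(\Sigma^\lambda).
\]
The operation $\Phi$ preserves inclusions, and its values are saturated.

\begin{definition}
A subset $\Sigma\subseteq B$ is \emph{good} if there are an $(L_0,\iota_0)$-tame pair $(Q,\tilde\Sigma)$ and an epimorphism $Q\to B$ with kernel $Q^n$ which maps $\tilde\Sigma$ onto $\Sigma$.
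\end{definition}

For a small subpresentation $A$ with $|A|\geq3$, as in Section~\ref{sec:sparse}, the group $B_A=G_A/G_A^n$ is free Burnside of rank at least $2$. We also write $S_A$ for the image of $S_A$ in $B_A$.

\begin{proposition}\label{prop:good}
Given $\ell,\alpha$ and $J\geq1$, every sufficiently large $h$ has the following property, whatever the values of $M$ and $n$. For each small $A$ with $3\leq|A|\leq J\lambda^h$, the set $\Phi^h(\Sat S_A)$ is good in $B_A$.
\end{proposition}

The proof rests on the fact that one application of $\Phi$ can absorb a change of generating set.

\begin{lemma}\label{lem:step}
If $\Sigma$ is good, $\Sigma'$ is saturated and $\Sigma\subseteq\Sigma'\subseteq\Phi(\Sigma)$, then $\Phi(\Sigma')$ is good.
\end{lemma}

\begin{proof}
We begin with a remark on Proposition~\ref{prop:kill} in the case $Q/Q^n=B$. Then also $\bar Q/\bar Q^n=B$, so $\bar Q$ is not virtually cyclic, and $\bar V$ embeds in $B$ by Corollary~\ref{cor:tame}. By part (1) of the proposition, each $1\neq u\in U$ has non-trivial image in $B$, and $E(u)$ maps onto the centraliser of that image. So $\Sat(U)$ maps onto the saturation of the image of $U$.

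Let $(Q,\tilde\Sigma)$ witness that $\Sigma$ is good, and let $U$ be the set of elements of $\tilde\Sigma^\lambda$ whose image lies in $\Sigma'$. Then $\tilde\Sigma\subseteq U$, and the image of $U$ is $\Sigma'\cap\Sigma^\lambda$. The saturation of this image is $\Sigma'$, because $\Sigma'$ is a union of centralisers each of which meets $\Sigma^\lambda$ non-trivially. Proposition~\ref{prop:kill} with $K=1$ gives an $(L_1,\beta_1\iota_0)$-tame pair $(Q_1,\Sigma_1)$ in which $\Sigma_1$ maps onto $(\Sigma')^\lambda$.

Apply the proposition again, to $(Q_1,\Sigma_1)$, with $K=L_1$, with $1$ in place of $\lambda$, and with $U=\Sigma_1$. We obtain a pair $(Q_2,\Sigma_2)$ satisfying (T0)--(T3) with constant $L_0$, in which $\Sigma_2$ maps onto $\Phi(\Sigma')$.

Finally, let $g_2\in Q_2$ have infinite order. Using part (2) twice, we see that $g_2$ is conjugate to the image of some $g\in Q$ with $\|g_2\|_{\Sigma_2}\geq\beta_1\beta_2\min\{1,\|g\|_{\tilde\Sigma}\}$. All elements of $\tilde\Sigma^\lambda$ have finite order in $Q_2$, so a shortest conjugate of $g$ has length greater than $\lambda\geq1000L_0$. Its powers label a $\lambda$-local geodesic, whence $\|g\|_{\tilde\Sigma}\geq1$. So (T4) holds with $\iota_0$.
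\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Take $S_0$ and the words $W_s$ from Proposition~\ref{prop:basis}. Let $i,j\geq1$ be least such that $\lambda^i\geq C|A|^{1-\theta}$ and $\lambda^j\geq C\log(2|A|)$. Then $i\leq(1-\theta)h+O(1)$ and $j=O(\log h)$, with constants depending on $\ell,\alpha,J$. So $i+2j\leq h$ when $h$ is large.

Let $Z_q\subseteq B_A$ be the set of elements represented by subwords of length at most $\lambda^q$ of the words $W_s^{\pm1}$. Thus
\[
Z_0=S_0^{\pm1}\cup\{1\},\qquad Z_q\subseteq Z_{q+1}\subseteq Z_q^\lambda,\qquad S_A\subseteq Z_i\subseteq\Phi^j(\Sat S_A).
\]
Define $\Delta_0=Z_0$, and
\[
\Delta_q=\Sat(Z_q)\quad(1\leq q\leq i),\qquad\Delta_{i+q}=\Delta_i\cup\Phi^q(\Sat S_A)\quad(1\leq q\leq j).
\]
These sets are saturated, apart from $\Delta_0$. They satisfy $\Delta_q\subseteq\Delta_{q+1}\subseteq\Phi(\Delta_q)$, and $\Delta_{i+j}=\Phi^j(\Sat S_A)$. Applying $\Phi^q$ gives
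\[
\Phi^q(\Delta_q)\subseteq\Phi^q(\Delta_{q+1})\subseteq\Phi\bigl(\Phi^q(\Delta_q)\bigr).
\]
The free group $G_A$ shows that $\Delta_0$ is good. By Lemma~\ref{lem:step} and induction, each $\Phi^q(\Delta_q)$ is good. In particular $\Phi^{i+2j}(\Sat S_A)$ is good. Further applications of Lemma~\ref{lem:step}, with $\Sigma'=\Sigma$, raise the exponent $i+2j$ to $h$.
\end{proof}

\section{From local to global}\label{sec:global}

We use Gromov's local-to-global principle in the following form, due to Papasoglu \cite{Papasoglu}; see also \cite[Theorem 1.1]{DahGui}. The constants do not depend on the number of generators.

\begin{theorem}\label{thm:pap}
For each $a\geq1$ there are $M_0$ and $a'$ with the following property. Suppose that, in a finite presentation with relators of length at most $3$, every trivial word $w$ of area at most $M_0$ has area at most $a|w|$. Then every trivial word $w$ has area at most $a'|w|$.
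\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We glue the groups $B_A$ along balls of bounded radius, and check that Theorem~\ref{thm:CG} applies to the result.

\step{Choice of constants.}
By the construction of Dehn presentations for hyperbolic groups, there are integers $p\geq3$ and $a_0$, depending only on $L_0$, with the following property. If $(Q,\Sigma)$ is $(L_0,\iota_0)$-tame, then $Q$ is presented by the generators $\Sigma^p$ and the relations of length at most $3$ among them, and trivial words $w$ have area at most $a_0|w|$. Take $M_0$ and $a'$ from Theorem~\ref{thm:pap} for $a=a_0+1$. A presentation satisfying the conclusion of that theorem has a $\delta$-hyperbolic Cayley graph, and each finite subgroup is conjugate into the ball of radius $D$, where $\delta$ and $D$ depend only on $a'$ \cite[III.H.2 and III.$\Gamma$.3]{BH}.

Put $r=1004\delta$. Take $L^*$ and $N$ from Corollary~\ref{cor:tame} for $L_0,\iota_0,pr$, and fix an integer $i_0>pD/\iota_0$. Choose integers
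\[
k'\geq2L^*+2r(N+1)+(i_0+100)D,\qquad k\geq\max\{4M_0,(1+3a')k'\}.
\]
All these constants are absolute. Choose $n_0$ so that for odd $n\geq n_0$ the results of Section~\ref{sec:change} hold, Corollary~\ref{cor:tame} embeds balls of radius $pk$ for $(L_0,\iota_0)$-tame pairs, and Theorem~\ref{thm:CG} holds for $\delta,L^*,N,1$.

Now let $\ell$ and $\alpha$ be given. Choose $h$ as in Proposition~\ref{prop:good} for $J=\kappa kp$, and with $\lambda^h\geq\ell$. Put $M=\lceil2\kappa kp\lambda^h\rceil$. Let $G=\langle S\mid R\rangle$ be as in the theorem, and let $n\geq n_0$ be odd.

\step{Charts.}
A \emph{chart} is a subpresentation $[T]$ with $3\leq|T|\leq kp\lambda^h$. It is \emph{basic} if one can take $|T|\leq p\lambda^h$. By Lemma~\ref{lem:closure}(2), any non-empty family of at most $k$ basic charts $[T_i]$ lies in a smallest chart, namely $[\bigcup T_i]$.

For each chart $A$, the set $\Sigma_A=\Phi^h(\Sat S_A)$ is good. Fix a tame pair $(Q_A,\tilde\Sigma_A)$ witnessing this. By the choice of $n_0$, the ball $\tilde\Sigma_A^{pk}$ embeds in $B_A$.

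If $A\subseteq A'$ are charts, then $G_A$ is a free factor of $G_{A'}$, so $B_A$ embeds in $B_{A'}$ as a retract. A non-trivial element of $B_A$ has the same centraliser in both groups, since both centralisers have order $n$. So $\Sat$ and $\Phi$ may be computed in either group, and $\Sigma_A\subseteq\Sigma_{A'}$.

By induction on $q$, each element of $\Phi^q(\Sat S_A)$ lies in $\Phi^q(\Sat T)$ for some $T\subseteq S_A$ with $|T|\leq\lambda^q$. With Lemma~\ref{lem:closure}(2), this shows that for every chart $A$,
\begin{equation}\label{eq:support}
\Sigma_A^p=\bigcup\{\Sigma_{A_0}^p:A_0\subseteq A\text{ is a basic chart}\}.
\end{equation}

\step{The group $H$.}
A \emph{symbol} is a pair $(A_0,g)$, where $A_0$ is a basic chart and $g\in\Sigma_{A_0}^p$. There are finitely many symbols. A symbol \emph{lies in} a chart $A$ if $A_0\subseteq A$. It then has a value $g$ in $B_A$, and a value in $Q_A$, namely the unique preimage of $g$ in $\tilde\Sigma_A^p$.

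Consider a word involving at most $k$ symbols. There is a smallest chart in which they all lie. So the word is trivial in $B_A$ for one chart $A$ in which they lie if and only if it is trivial for all such charts. We then call it \emph{locally trivial}. For words of length at most $k$, this is equivalent to being trivial in $Q_A$. Let $H$ be the group generated by the symbols, with the locally trivial words of length at most $3$ as relators.

Let $A$ be a chart. By \eqref{eq:support}, each element of $\tilde\Sigma_A^p$ is the value of a symbol lying in $A$. Two symbols with the same value are equal in $H$ by a relator of length $2$. The choice of $p$ therefore gives a homomorphism
\[
\phi_A\colon Q_A\to H
\]
sending the value of each symbol lying in $A$ to that symbol. It also shows that a locally trivial word $w$ of length at most $k$ is trivial in $H$, with area at most $(a_0+1)|w|$.

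Let $w$ be trivial in $H$, with area at most $M_0$. We claim that its area is at most $a|w|$. This is clear if $|w|\geq M_0$. Otherwise $w$ and the relators in a minimal diagram for it involve at most $4M_0\leq k$ symbols. These lie in a common chart $A$, and the relators are trivial in $B_A$. So $w$ is locally trivial, and the claim follows.

By Theorem~\ref{thm:pap}, every trivial word $w$ has area at most $a'|w|$, and the Cayley graph of $H$ is $\delta$-hyperbolic. If $|w|\leq k'$, then $w$ and a minimal diagram for it involve at most $k$ symbols, so again $w$ is locally trivial. We have proved:
\begin{itemize}
\item[$(*)$] Any $k'$ symbols lie in a chart $A$ such that a word of length at most $k'$ in them is trivial in $H$ if and only if it is trivial in $Q_A$.
\end{itemize}

\step{Acylindricity.}
Suppose that $|H_{x,y,1000\delta}|>N$ for two points at distance at least $L^*$. By \eqref{eq:convex}, there are $z\in H$ of length $L^*$ and distinct $g_0,\dots,g_N\in H_{1,z,r}$. Choose geodesic words for $z$, the $g_i$ and the $g_i'=z^{-1}g_iz$. By $(*)$, the relations $g_iz=zg_i'$ hold in some $Q_A$. Applying $\phi_A$ shows that the $g_i$ are distinct in $Q_A$ and that $|z|_{\tilde\Sigma_A}\geq L^*$. They move $1$ and $z$ by at most $pr$ in $X_{\tilde\Sigma_A}$, contradicting the choice of $L^*$ and $N$.

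\step{Torsion.}
Let $g\in H$ have finite order. After conjugation, all its powers have length at most $D$. Choose words $w,w'$ of length at most $D$ for $g$ and $g^{i_0}$. By $(*)$, $w^{i_0}=w'$ in some $Q_A$, so $\|w\|_{\tilde\Sigma_A}\leq pD/i_0<\iota_0$. By (T4) and (T0), $w^n=1$ in $Q_A$. Applying $\phi_A$ gives $g^n=1$.

\step{$H$ is not virtually cyclic.}
In an admissible group, the following hold for $u\neq1$: any two elements commuting with $u$ commute with each other; and if $u$ commutes with $vuv^{-1}$, then it commutes with $v$. By $(*)$, both statements hold in $H$ when the elements concerned have length at most $D$.

Suppose that $H$ is virtually cyclic. Having no involutions, it is finite or finite-by-$\Z$. So its commutator subgroup $H'$ is finite and normal, and hence lies in the ball of radius $D$. By the two statements, centralisers of non-trivial elements in the group $H'$ are abelian and malnormal, and distinct ones meet trivially. If such a centraliser $Z$ were proper, its conjugates would contain exactly $|H'|-[H':Z]$ non-trivial elements. This is at least $|H'|/2$ but less than $|H'|-1$. A second conjugacy class of centralisers would then be needed, and there is no room for it. So $H'$ is abelian.

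For a basic chart $A$ the group $B_A$ is not abelian, so by $(*)$ there are symbols $x,y$ with $u=[x,y]\neq1$ in $H$. As $H'$ is abelian, $u$ commutes with $xux^{-1}$ and $yuy^{-1}$, hence with $x$ and $y$. Then $x$ and $y$ commute, a contradiction.

\step{Conclusion.}
Theorem~\ref{thm:CG} now shows that $H/H^n$ is infinite. Each $\phi_A$ induces a homomorphism $B_A=Q_A/Q_A^n\to H/H^n$, which sends the value of each symbol lying in $A$ to the image of that symbol. For $s\in S$, the symbols $(A_0,s)$, where $A_0$ ranges over the basic charts containing $s$, have a common image $\hat s\in H/H^n$. The elements $\hat s$ generate $H/H^n$, because each $B_A$ is generated by $S_A$. They satisfy every relator in $R$, because $\lambda^h\geq\ell$ ensures that every relator belongs to a chart. Hence $G/G^n$ maps onto $H/H^n$, and is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adian} S.~I. Adian, \emph{The Burnside problem and identities in groups}, Springer, 1979.

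\bibitem{ALS} S.~Antoniuk, T.~{\L}uczak and J.~\'Swi\c{a}tkowski, \emph{Random triangular groups at density $1/3$}, Compos. Math. \textbf{151} (2015).

\bibitem{ARD} C.~J. Ashcroft and C.~M. Roney-Dougal, \emph{On random presentations with fixed relator length}, Comm. Algebra \textbf{48} (2020).

\bibitem{BHK} E.~Babson, C.~Hoffman and M.~Kahle, \emph{The fundamental group of random $2$-complexes}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem{Bowditch} B.~H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014).

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CM} M.~Clay and J.~Mangahas, \emph{Hyperbolic quotients of projection complexes}, Groups Geom. Dyn. \textbf{16} (2022).

\bibitem{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

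\bibitem{Coulon-geom} R.~Coulon, \emph{On the geometry of Burnside quotients of torsion free hyperbolic groups}, Internat. J. Algebra Comput. \textbf{24} (2014).

\bibitem{Coulon-partial} R.~Coulon, \emph{Partial periodic quotients of groups acting on a hyperbolic space}, Ann. Inst. Fourier \textbf{66} (2016).

\bibitem{Coulon-even} R.~Coulon, \emph{Infinite periodic groups of even exponents}, arXiv:1810.08372.

\bibitem{CG} R.~Coulon and D.~Gruber, \emph{Small cancellation theory over Burnside groups}, Adv. Math. \textbf{353} (2019).

\bibitem{DahGui} F.~Dahmani and V.~Guirardel, \emph{Presenting parabolic subgroups}, Algebr. Geom. Topol. \textbf{13} (2013); arXiv:1010.1083.

\bibitem{DHS} F.~Dahmani, M.~Hagen and A.~Sisto, \emph{Dehn filling Dehn twists}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{151} (2021).

\bibitem{DG} T.~Delzant and M.~Gromov, \emph{Courbure m\'esoscopique et th\'eorie de la toute petite simplification}, J. Topol. \textbf{1} (2008).

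\bibitem{DM} C.~Dru\c{t}u and J.~M. Mackay, \emph{Random groups, random graphs and eigenvalues of $p$-Laplacians}, Adv. Math. \textbf{341} (2019).

\bibitem{Gromov} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{GM} D.~Gruber and J.~M. Mackay, \emph{Random triangular Burnside groups}, Israel J. Math. \textbf{244} (2021); arXiv:1810.01805.

\bibitem{Hru} E.~Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic \textbf{62} (1993).

\bibitem{KR} I.~Kapovich and K.~Rafi, \emph{On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. \textbf{8} (2014).

\bibitem{KM} O.~Kharlampovich and A.~Miasnikov, \emph{Random Burnside groups}, arXiv:1705.08060, version of October 2026.

\bibitem{KK} M.~Kotowski and M.~Kotowski, \emph{Random groups and property (T): \.Zuk's theorem revisited}, J. Lond. Math. Soc. \textbf{88} (2013).

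\bibitem{Oll-survey} Y.~Ollivier, \emph{A January 2005 invitation to random groups}, Ensaios Matem\'aticos 10, Soc. Brasil. Mat., 2005.

\bibitem{Oll-sc} Y.~Ollivier, \emph{Some small cancellation properties of random groups}, Internat. J. Algebra Comput. \textbf{17} (2007).

\bibitem{Ols-book} A.~Yu. Ol'shanskii, \emph{Geometry of defining relations in groups}, Kluwer, 1991.

\bibitem{Ols93} A.~Yu. Ol'shanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. \textbf{3} (1993).

\bibitem{OOS} A.~Yu. Ol'shanskii, D.~V. Osin and M.~V. Sapir, \emph{Lacunary hyperbolic groups}, with an appendix by M.~Kapovich and B.~Kleiner, Geom. Topol. \textbf{13} (2009), 2051--2140.

\bibitem{Papasoglu} P.~Papasoglu, \emph{An algorithm detecting hyperbolic groups}, in: Geometric and computational perspectives on infinite groups, DIMACS Ser. 25, Amer. Math. Soc., 1996.

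\bibitem{SS} S.~Shelah and J.~Spencer, \emph{Zero-one laws for sparse random graphs}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem{Tsai} T.-H. Tsai, \emph{Parallel geodesics and minimal stable length of random groups}, arXiv:2410.07859.

\bibitem{Zuk} A.~\.Zuk, \emph{Property (T) and Kazhdan constants for discrete groups}, Geom. Funct. Anal. \textbf{13} (2003).

\end{thebibliography}

\end{document}
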